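# Optimal dynamic violation of Bell's inequalities for arbitrary angular momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest Bell–Clauser–Horne–Shimony–Holt factor that unitary dynamics can extract from a mixed state of two angular momenta $j_1\le j_2$ is determined, with optimization over all measurements. For qubit–qudit and qutrit–qudit systems it is a closed function of the eigenvalues of the density matrix, and it is attained by $X$-states. For higher spins it is an explicit maximum over at most $j_1+j_2+1$ angles. The same closed function then gives it with an error below $2.35/(2j_2+1)$, and the order of this error is optimal. The least purity and the largest entropy compatible with a given Bell factor are obtained exactly for all spins. In particular, violating states of purity $P$ exist if and only if $P>1/(4j_1j_2+1)$. Two Heisenberg-coupled spins with different gyromagnetic ratios reach the optimum periodically in a suitably pulsed magnetic field.

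## 1. Introduction

Einstein, Podolsky and Rosen asked whether the quantum description of two separated particles is complete [1]. Bell made the question testable by showing that local hidden variables restrict the correlations between the particles [2]. The restriction most often tested is the Clauser–Horne–Shimony–Holt (CHSH) inequality [3], whose violation is well established experimentally [4]. The corresponding Bell factor $F_B$ is at most $2$ in a local model, and at most $2\sqrt2$, the Cirel'son limit, in quantum mechanics [5].

Gisin and Peres showed that entangled pure states violate the inequality for spins of any size [6], and the states that reach the Cirel'son limit were described in [7]. Entangled mixed states need not violate it [8]. For a given mixed state, the optimal Bell factor is known in closed form for two qubits [9]. For a qubit and a qudit, Bernal, Casas and Moreno reduced it to a maximization over rotations [10]; see also [11] for the qubit–qutrit case.

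López-Saldívar, Castaños, Cordero, López-Peña and Nahmad-Achar wrote finite density matrices in terms of the ladder operators $J_\pm$, and used this representation to study violations by $X$-states, whose nonzero entries lie on the two diagonals [12]. They considered a time-dependent mixture of three qubit–qutrit states. For two pure members of that family they found observables giving $0.9998$ and $0.968$ times the Cirel'son limit. This raises the question of how large a Bell factor the dynamics can produce from an arbitrary mixed state of two arbitrary spins.

For two qubits the answer is due to Verstraete and Wolf [13], and the two-qubit states that no unitary can make violate the inequality were studied in [14]. The two-qubit trade-off with purity is given in [15]. In higher dimensions, Tendick, Kampermann and Bruß found the least purity needed when the Bell operator is *fixed* [16]. For a qubit and a $d$-level system, it is shown in [10] that violating states obey $\mathrm{Tr}\rho^2\ge(1+F_B^2/4)/(2d)$. To our knowledge, the joint optimization over the dynamics and the measurements has been solved only for two qubits.

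In this contribution it is carried out for all $j_1$ and $j_2$. Section 2 gives the spectra of the CHSH operators. Section 3 contains the main results:

- the exact optimum for all spins, Eq. (11);
- its closed form for $j_1\le1$, Eqs. (15)–(18), and the error bound (20) for the same closed form at higher spins;
- the exact purity and entropy frontiers for all spins, Eqs. (23)–(25).

The results are then applied to a driven version of the Hamiltonian of [12].

## 2. Bell operator parametrization using angular momentum operators

Let $d_i=2j_i+1$, with $2\le d_1\le d_2$, and $N=d_1d_2$. We set $\hbar=k_B=1$. A general dichotomic measurement is described by a Hermitian operator with spectrum in $[-1,1]$. For two such operators $A_1,A_2$ of Alice and $B_1,B_2$ of Bob,

$$
\mathcal B=A_1\otimes(B_1+B_2)+A_2\otimes(B_1-B_2),\qquad F_B=|\mathrm{Tr}(\rho\,\mathcal B)| . \tag{1}
$$

Reversing the signs of Alice's operators reverses $\mathcal B$, so the absolute value can be dropped in any maximization. The trace is affine in each observable, so its maximum is reached at extreme points. We may therefore assume $A_i^2=B_i^2=I$.

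For one spin we use the basis $|k\rangle=|j,j-k+1\rangle$, $k=1,\dots,d$, and the representation [12]

$$
E_{kl}=|k\rangle\langle l|=\mathcal J_+^{2j-k+1}\mathcal J_-^{2j}\mathcal J_+^{l-1},\qquad 
\mathcal J_\pm^r=\sqrt{\frac{(2j-r)!}{(2j)!\,r!}}\;J_\pm^r . \tag{2}
$$

The levels $k$ and $\bar k=d+1-k$ have opposite projections. For $k,m\le\lfloor d/2\rfloor$ define

$$
Z_k=E_{kk}-E_{\bar k\bar k},\qquad X_k=E_{k\bar k}+E_{\bar kk},\qquad \Pi_m=I-\sum_{k=1}^m Z_k^2 , \tag{3}
$$

and consider the observables

$$
\begin{aligned}
A_1&=\Pi_m+\sum_{i=1}^m Z_i,\qquad A_2=\Pi_m+\sum_{i=1}^m(\cos\alpha_i\,Z_i+\sin\alpha_i\,X_i),\\
B_{1,2}&=\Pi_n+\sum_{l=1}^n\Big(\cos\frac{\beta_l}{2}\,Z_l\pm\sin\frac{\beta_l}{2}\,X_l\Big).
\end{aligned}\tag{4}
$$

The angles lie in $[0,\pi]$, and we write $a_i=\sin\alpha_i$ and $b_l=\sin\beta_l$.

For two qubits, with $m=n=1$, Landau's identity [17] gives

$$
\mathcal B^2=4I-[A_1,A_2]\otimes[B_1,B_2]=4(I-ab\,\sigma_y\otimes\sigma_y).
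$$

The operators $\mathcal B$ and $\sigma_y\otimes I$ anticommute, and both commute with $\sigma_y\otimes\sigma_y$. The eigenvalues of $\mathcal B$ are therefore

$$
\pm2\sqrt{1+ab},\qquad \pm2\sqrt{1-ab}. \tag{5}
$$

For a qubit and a qutrit, the additional level $|1,0\rangle$ carries $B_1=B_2=1$. There $\mathcal B=2A_1$, which adds the pair $\pm2$ to the list (5).

The general case follows from Jordan's lemma [18]. It states that two Hermitian involutions on a finite-dimensional space decompose simultaneously into orthogonal irreducible blocks of dimension one or two. On a two-dimensional block both are traceless, since otherwise they would commute. Up to local unitaries, every choice of observables thus has the form (4), except that $\Pi_m$ and $\Pi_n$ may carry arbitrary diagonal signs.

The operator $\mathcal B$ is a direct sum over pairs of blocks, which are of three kinds:

- Two doublets contribute (5), with $ab=a_ib_l$.
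- On a doublet and a single level, $\mathcal B$ is $\pm2$ times one observable of the doublet. This contributes the pair $+2,-2$.
- Two single levels contribute one eigenvalue, $+2$ or $-2$. It is always $+2$ for the choice (4).

If $m=0$ or $n=0$, all eigenvalues are $\pm2$ and there is no violation. The value $F_B=2$ is always available, by taking all observables equal to $I$. From now on, $1\le m\le\lfloor d_1/2\rfloor$ and $1\le n\le\lfloor d_2/2\rfloor$. Put

$$
\begin{gathered}
q=mn,\qquad v=m(d_2-2n)+n(d_1-2m),\qquad w=v+(d_1-2m)(d_2-2n),\\
p=2q+w=q+(d_1-m)(d_2-n)=\tfrac12\big[N+(d_1-2m)(d_2-2n)\big].
\end{gathered}\tag{6}
$$

Let $s_1\ge\dots\ge s_q$ be the products $a_ib_l$ in decreasing order. For the observables (4), the eigenvalues $e_1\ge\dots\ge e_N$ of $\mathcal B$ are twice the numbers

$$
\begin{aligned}
&\sqrt{1+s_1},\dots,\sqrt{1+s_q},\ \underbrace{1,\dots,1}_{w},\ \sqrt{1-s_q},\dots,\sqrt{1-s_1},\\
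&-\sqrt{1-s_1},\dots,-\sqrt{1-s_q},\ \underbrace{-1,\dots,-1}_{v},\ -\sqrt{1+s_q},\dots,-\sqrt{1+s_1}.
\end{aligned}\tag{7}
$$

The first line has $p$ entries. Other signs on the single levels only change some eigenvalues from $+2$ to $-2$. Hence *the ordered spectrum of any CHSH operator with $m$ and $n$ doublets is bounded, entry by entry, by a spectrum of the form (7), and every such spectrum is realized by (4).*

## 3. Bipartite nonlocality properties

Let $\rho$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. The largest Bell factor that unitary dynamics can produce is

$$
F^\star(\rho)=\max_{U}\ \max_{A_1,A_2,B_1,B_2}\mathrm{Tr}(U\rho U^\dagger\mathcal B). \tag{8}
$$

For fixed $\mathcal B$ we argue as in [13]. The trace equals $\sum_{k,l}\lambda_ke_lM_{kl}$, where $M_{kl}$ is the transition probability between the corresponding eigenvectors. The matrix $M$ is doubly stochastic, and hence a mixture of permutations. The maximum is therefore $\sum_k\lambda_ke_k$, reached when $U$ maps the ordered eigenbasis of $\rho$ onto that of $\mathcal B$. A unital channel also gives a doubly stochastic $M$, so it cannot do better.

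For each $(m,n)$ and $k=1,\dots,q$ define

$$
x_k=\lambda_k-\lambda_{N+1-k},\qquad y_k=\lambda_{p+1-k}-\lambda_{p+k},\qquad
L=\sum_{k=q+1}^{p-q}\lambda_k-\sum_{k=p+q+1}^{N-q}\lambda_k . \tag{9}
$$

With the spectrum (7), the sum $\sum_k\lambda_ke_k$ becomes

$$
\Phi_{mn}(a,b)=2L+2\sum_{k=1}^q\Big(x_k\sqrt{1+s_k}+y_k\sqrt{1-s_k}\Big). \tag{10}
$$

Since $\lambda_k\ge0$, the conclusion of Section 2 gives, *for all spins and all states*,

$$
\boxed{F^\star(\rho)=\max\Big\{2,\ \max_{m,n}\ \max_{a\in[0,1]^m,\ b\in[0,1]^n}\Phi_{mn}(a,b)\Big\}.} \tag{11}
$$

This also decides a wider class of experiments. Pironio proved that when one party has two dichotomic settings, the correlations are local if and only if all CHSH inequalities obtained by selecting two settings of the other party and grouping their outcomes are satisfied [19]. Thus $F^\star=2$ if and only if all these experiments admit a local model after every unitary evolution.

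To evaluate (11), note that $p\ge2q$ and $N-p\ge2q$. The ordering of the $\lambda_k$ then implies

$$
x_1\ge\dots\ge x_q\ge y_q\ge\dots\ge y_1\ge0 . \tag{12}
$$

We can therefore write $(x_k,y_k)=r_k(\cos\phi_k,\sin\phi_k)$ with $0\le\phi_1\le\dots\le\phi_q\le\pi/4$. If some $r_k$ vanishes, all the $y_k$ vanish and we take all $\phi_k=0$. With $s_k=\cos2\theta_k$ and $\theta_k\in[0,\pi/4]$,

$$
\Phi_{mn}=2L+2\sqrt2\sum_{k=1}^q r_k\cos(\phi_k-\theta_k). \tag{13}
$$

It follows that $F^\star\le G$, where

$$
G=\max\Big\{2,\ \max_{m,n}G_{mn}\Big\},\qquad G_{mn}=2L+2\sqrt2\sum_{k=1}^{q}\sqrt{x_k^2+y_k^2}. \tag{14}
$$

### 3.1. CHSH inequality for qubit–qudit and qutrit–qudit systems

For $j_1=1/2$ or $j_1=1$ one has $m=1$. Choose $\alpha_1=\pi/2$ and $\beta_k=\pi/2-2\phi_k$. Then $s_k=\cos2\phi_k$, and every cosine in (13) equals one. Therefore

$$
\boxed{F^\star(\rho)=G\qquad\text{for } j_1\le1\text{ and every } j_2 .} \tag{15}
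$$

The optimum is attained by an $X$-state. With these angles, $A_1$ and $B_1+B_2$ are diagonal, while $A_2$ and $B_1-B_2$ are antidiagonal. (For a qutrit, $\Pi_1$ is the central entry, which lies on both diagonals.) So $\mathcal B$ preserves each subspace spanned by $|j_1,\mu_1\rangle|j_2,\mu_2\rangle$ and $|j_1,-\mu_1\rangle|j_2,-\mu_2\rangle$. Its eigenvectors can be chosen inside these subspaces, and a density matrix diagonal in such a basis is an $X$-state.

For a qubit and a $d$-level system, $p=d$ for every $n$. Put $\delta_k=\lambda_k-\lambda_{2d+1-k}$. Then $x_k=\delta_k$, $y_k=\delta_{d+1-k}$ and $L=\sum_{k=n+1}^{d-n}\delta_k$. Increasing $n$ by one replaces a term $2(x+y)$ by $2\sqrt2\sqrt{x^2+y^2}$, which is no smaller. Thus $n=\lfloor d/2\rfloor$ is optimal, and

$$
F^\star=\max\Big\{2,\ \sqrt2\sum_{k=1}^{d}\sqrt{\delta_k^2+\delta_{d+1-k}^2}\Big\}. \tag{16}
$$

The case $d=2$ is the result of [13]. For the qubit–qutrit system,

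$$
F^\star=\max\Big\{2,\ 2\sqrt2\sqrt{(\lambda_1-\lambda_6)^2+(\lambda_3-\lambda_4)^2}+2(\lambda_2-\lambda_5)\Big\}. \tag{17}
$$

For a qutrit and a $d$-level system one has $p=2d-n$. In particular, for two qutrits,

$$
F^\star=\max\Big\{2,\ 2\sqrt2\sqrt{(\lambda_1-\lambda_9)^2+(\lambda_5-\lambda_6)^2}+2(\lambda_2+\lambda_3+\lambda_4-\lambda_7-\lambda_8)\Big\}. \tag{18}
$$

### 3.2. CHSH inequality for two arbitrary spins

When $m,n\ge2$, the $mn$ products $a_ib_l$ cannot be chosen independently. We now bound the resulting loss uniformly in the state.

Divide the indices $1,\dots,q$ into $n$ consecutive groups of length $m$. Take all $a_i=1$ and $b_l=\cos2\phi_{(l-1)m+1}$. Then $\theta_k$ is the first angle $\phi$ in the group of $k$, and $\Delta_k=\phi_k-\theta_k$ lies in $[0,\phi_k]$. By (12),

$$
r_k(1-\cos\Delta_k)=r_k\sin\Delta_k\tan\frac{\Delta_k}{2}\le y_k\tan\frac{\Delta_k}{2}\le y_q\tan\frac{\Delta_k}{2}.
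$$

In group $l$ the first $\Delta_k$ vanishes, and the other $m-1$ are at most $D_l=\phi_{lm}-\phi_{(l-1)m+1}$. The $\phi_k$ are ordered, so $\sum_lD_l\le\pi/4$. The tangent is convex on $[0,\pi/8]$ and vanishes at zero, so

$$
\sum_l\tan(D_l/2)\le\tan(\pi/8)=\sqrt2-1 .
$$

Substitution in (13) gives

$$
G_{mn}-\max_{a,b}\Phi_{mn}\le(4-2\sqrt2)(m-1)\,y_q . \tag{19}
$$

Normalization implies $y_q\le\lambda_{p-q+1}\le1/(p-q+1)$, and (6) gives $p-q\ge\lceil d_1/2\rceil\lceil d_2/2\rceil$. Hence, *for all spins and all states*,

$$
\boxed{0\le G-F^\star(\rho)\le\frac{(4-2\sqrt2)\,(\lfloor d_1/2\rfloor-1)}{\lceil d_1/2\rceil\lceil d_2/2\rceil+1}<\frac{2.35}{2j_2+1}.} \tag{20}
$$

Appendix A shows that the difference can be positive already for $j_1=j_2=3/2$, and that the order $1/j_2$ cannot be improved.

Equation (19) also gives a class of states for which $F^\star=G$ in every dimension. Suppose that $\rho$ is a mixture of white noise and a state of rank at most $\lceil d_1/2\rceil\lceil d_2/2\rceil$. Then $y_q=0$ for every $(m,n)$, and there is no loss. In the absence of the noise the formula becomes

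$$
F^\star=2+2(\sqrt2-1)\sum_{k=1}^{Q}\lambda_k,\qquad Q=\lfloor d_1/2\rfloor\lfloor d_2/2\rfloor . \tag{21}
$$

By (7), the eigenvalue $2\sqrt2$ has multiplicity at most $Q$. The Cirel'son limit is therefore reachable if and only if $\operatorname{rank}\rho\le Q$, in agreement with the structure of the maximally violating states [7].

### 3.3. CHSH inequality, purity and entropy

If only the purity or the entropy is prescribed, the optimum can be reached with all $s_k$ equal, as we now show. The product constraint then causes no loss, and the results are explicit for all spins.

Fix $F=2f$ with $1<f\le\sqrt2$. Suppose that $\mathrm{Tr}(\rho\mathcal B)\ge F$ for observables with $m$ and $n$ doublets, and put $\mathcal C=\mathcal B/2$. A subscript $+$ denotes the positive part.

For $0\le c\le1$ the function $g(t)=(\sqrt t-c)_+^2$ is convex on $t\ge0$, because its derivative $(1-c/\sqrt t)_+$ is nondecreasing. Thus $g(1+s)+g(1-s)\le g(2)+g(0)=(\sqrt2-c)^2$. The Cauchy–Schwarz inequality and (7) give

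$$
f-c\le\mathrm{Tr}\big[\rho\,(\mathcal C-c)_+\big]\le\sqrt{\mathrm{Tr}\rho^2}\,\sqrt{q(\sqrt2-c)^2+w(1-c)^2}. \tag{22}
$$

For every $f$ there is a value of $c$ at which (22) can be saturated. Let $f_{mn}=p/(w+\sqrt2\,q)$.

First take $1<f\le f_{mn}$. Use (4) with all $s_k=s$, and the state $\rho=\mathcal C_+/\mathrm{Tr}\,\mathcal C_+$. Since $\mathrm{Tr}\,\mathcal C_+^2=p$,

$$
\mathrm{Tr}(\rho\,\mathcal C)=\frac{p}{w+q(\sqrt{1+s}+\sqrt{1-s})}.
$$

This runs from $1$ to $f_{mn}$ as $s$ runs from $0$ to $1$. When it equals $f$, the purity is $f^2/p$, which saturates (22) at $c=0$.

Next take $f>f_{mn}$, which requires $w>0$. Use (4) with all $s_k=1$, and $\rho\propto(\mathcal C-c)_+$. This state has some weight $u$ on the eigenvalue $\sqrt2$ and weight $1-u$ on the eigenvalue $1$. Its mean value $1+(\sqrt2-1)u$ runs from $f_{mn}$ to $\sqrt2$ as $c$ runs from $0$ to $1$. When it equals $f$, both inequalities in (22) are equalities.

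Thus *the least purity of a state with Bell factor at least $F=2f$ is*

$$
\boxed{P_{\min}(F)=\min_{m,n}
\begin{cases}
f^2/p, & f\le f_{mn},\\[1mm]
u^2/q+(1-u)^2/w, & f>f_{mn},
\end{cases}
\qquad u=\frac{f-1}{\sqrt2-1}.} \tag{23}
$$

By (6), $p$ is largest at $m=n=1$, where it equals $(d_1-1)(d_2-1)+1=4j_1j_2+1$. Equation (22) with $c=0$ then gives

$$
\boxed{F_B>2\quad\Longrightarrow\quad \mathrm{Tr}\rho^2\ \ge\ \frac{F_B^2}{4(4j_1j_2+1)}\ >\ \frac1{4j_1j_2+1}.} \tag{24}
$$

The first inequality is saturated throughout $2<F_B\le2f_{11}$. Mixing a saturating state with the top eigenvector of $\mathcal B$ takes its purity continuously to $1$ without lowering $F_B$. Consequently, *violating states of purity $P\le1$ exist if and only if $P>1/(4j_1j_2+1)$.*

For $j_1=1/2$ this proves that the necessary condition $P>1/d$ of [10] is sharp. It also replaces their bound $(1+F_B^2/4)/(2d)$ by $F_B^2/(4d)$, which is strictly larger for every violation. For two qutrits the threshold is $1/5$. When both spins grow, its ratio to the purity $1/N$ of the maximally mixed state tends to one.

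The observables with $m=n=1$ assign a fixed outcome outside a two-level subspace. This device is known from the study of resistance to white noise [20]. Equation (24) shows that near the purity threshold no other choice does better.

The von Neumann entropy $S$ is treated similarly. For $\eta\ge0$, the Gibbs variational principle gives $S(\rho)+\eta F\le\ln\mathrm{Tr}\,e^{\eta\mathcal B}$. The function $\cosh(2\eta\sqrt t)$ is convex for $t\ge0$, since its power series has nonnegative coefficients. By (7),

$$
\mathrm{Tr}\,e^{\eta\mathcal B}\le \mathcal Z_{mn}(\eta)=2q\big[1+\cosh(2\sqrt2\,\eta)\big]+w\,e^{2\eta}+v\,e^{-2\eta},
$$

with equality for (4) when all $s_k=1$. For these observables, the mean value of $\mathcal B$ in the state $e^{\eta\mathcal B}/\mathcal Z_{mn}$ runs from $2(w-v)/N<2$ towards $2\sqrt2$ as $\eta$ increases from zero. When it equals $F$, the variational bound is saturated. The largest entropy compatible with $2<F<2\sqrt2$ is therefore

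$$
S_{\max}(F)=\max_{m,n}\ \min_{\eta\ge0}\big[\ln \mathcal Z_{mn}(\eta)-\eta F\big]. \tag{25}
$$

### 3.4. CHSH inequality and the dynamics of two coupled spins

Consider two spins with gyromagnetic ratios $\gamma_1,\gamma_2$ in a common magnetic field $\mathbf h(t)$,

$$
H(t)=2\omega_0\,\mathbf J_1\cdot\mathbf J_2-\mathbf h(t)\cdot(\gamma_1\mathbf J_1+\gamma_2\mathbf J_2). \tag{26}
$$

The Hamiltonian of [12] corresponds to $\gamma_1=\gamma_2$ and a static field along $z$. Each pure component of the mixture studied there lies in a single multiplet of total angular momentum. Its evolution is then a rotation about $z$, which changes $F_B$ for fixed observables but leaves the optimized value constant.

The situation is different if $\omega_0\gamma_1\gamma_2(\gamma_1-\gamma_2)\ne0$. Appendix B shows that every element of $SU(N)$ is then generated in finite time by a piecewise constant field. Thus *$F^\star(\rho)$ is exactly the largest Bell factor reachable with (26).* Alternating a pulse sequence for an optimal $U$ with one for $U^{-1}$ gives a periodic evolution that attains $F^\star$ in every period, with fixed observables.

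As a first example, take the qubit–qutrit mixture of [12]. Its three components are orthogonal, so their weights, ordered as $\lambda_1\ge\lambda_2\ge\lambda_3$, are eigenvalues and the other three eigenvalues vanish. Equation (17) gives

$$
F^\star=2\sqrt2\sqrt{\lambda_1^2+\lambda_3^2}+2\lambda_2 . \tag{27}
$$

Every mixture except the one with equal weights can be driven to a violation. Only the pure members can reach the Cirel'son limit.

As a second example, take the zero-field thermal state for $j_1=1/2$, $d=2j_2+1$ and $\omega_0>0$. The ground multiplet has $d-1$ levels, and the other $d+1$ levels lie higher by $\omega_0d$. With $z=e^{-\omega_0d/T}$, Eq. (16) gives

$$
F^\star=\max\Big\{2,\ \frac{2(1-z)(d-2+\sqrt2)}{d-1+(d+1)z}\Big\}. \tag{28}
$$

A violation can therefore be produced if and only if

$$
T<\frac{\omega_0\,d}{\ln\big[(1+\sqrt2)(2d-1+\sqrt2)\big]} . \tag{29}
$$

For $j_2\ge1$ the driving is essential. The thermal state has the form $(I+\kappa\,\boldsymbol\sigma\cdot\mathbf J_2)/(2d)$, where positivity gives $|\kappa|\le1/j_2$. A violation requires $A_i=\mathbf n_i\cdot\boldsymbol\sigma$ with unit vectors $\mathbf n_i$. For such observables the undriven state gives

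$$
F_B\le\big(|\mathbf n_1+\mathbf n_2|+|\mathbf n_1-\mathbf n_2|\big)\frac{\mathrm{Tr}|J_{2z}|}{j_2\,d}\le2\sqrt2\cdot\frac23<2 .
$$

Here the quotient equals $(j_2+1)/(2j_2+1)$ for integer $j_2$, and $(2j_2+1)/(4j_2)$ for half-integer $j_2$.

## 4. Summary and concluding remarks

The optimal CHSH violation reachable by unitary dynamics was obtained for any mixed state of two angular momenta. When one spin is $1/2$ or $1$, it is a closed function of the spectrum, the optimal observables are explicit polynomials in $J_\pm$, and the optimal state can be taken to be an $X$-state. When both spins are at least $3/2$, the exact value is the finite-dimensional maximum (11). The closed formula is then not always exact, but its error is of order $1/j_2$ at most, uniformly in the state.

The trade-offs of the Bell factor with purity and with entropy were found exactly in every dimension. They give the sharp purity threshold $1/(4j_1j_2+1)$.

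These optima are reachable with a Heisenberg coupling and a single pulsed magnetic field. The time required has not been estimated. Finding the fastest pulse sequence, and extending the threshold to more than two particles, are left open.

## Appendix A

We show that the order of the error in (20) is optimal. Let $d_1=d_2=2K$ with $K\ge2$, and put $t=\lfloor K/2\rfloor$. Let $\rho$ have $R=K^2+t$ eigenvalues equal to $1/R$.

For $m=n=K$ one has $q=K^2$, $p=2q$, $L=0$ and $x_k=1/R$. Moreover $y_k=1/R$ for $k>q-t$, and $y_k=0$ otherwise. Thus $G_{KK}=2+2(\sqrt2-1)(K^2-t)/R$, and

$$
\frac R2\,(G_{KK}-\Phi_{KK})=\sum_{k\le q-t}\big(\sqrt2-\sqrt{1+s_k}\big)+\sum_{k>q-t}\big(2-\sqrt{1+s_k}-\sqrt{1-s_k}\big).
$$

All terms are nonnegative. There are two cases.

- If $s_q\ge1/2$, each of the $t$ terms of the second sum is at least $2-\sqrt{3/2}-\sqrt{1/2}>1/15$.
- If $s_q<1/2$, some $a_i$ or $b_l$ is below $1/\sqrt2$, and so are at least $K$ of the products. At least $K-t\ge t$ of these occur in the first sum. Each contributes at least $\sqrt2-\sqrt{1+1/\sqrt2}>1/15$.

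In both cases $G_{KK}-\Phi_{KK}\ge2t/(15R)$.

For any other numbers of doublets, at most $K^2-K$ eigenvalues of $\mathcal B$ exceed $2$. The Bell factor is then at most $2+2(\sqrt2-1)(K^2-K)/R$. This lies below $G_{KK}$ by $2(\sqrt2-1)(K-t)/R\ge2t/(15R)$. Therefore

$$
G-F^\star\ \ge\ \frac{2\lfloor K/2\rfloor}{15\,(K^2+\lfloor K/2\rfloor)},
$$

which is positive and of order $1/d_2$.

## Appendix B

Controllability of related models is known for two spins $1/2$ and for hyperfine systems [21]. For completeness we prove it for (26) and arbitrary spins.

We use the theorem of Jurdjevic and Sussmann [22]. A right-invariant control system on a compact connected Lie group reaches every group element in finite time, with piecewise constant controls, if its drift and control generators generate the whole Lie algebra.

Let $\mathfrak g$ be the smallest real space of Hermitian operators that contains (26) for every constant $\mathbf h$ and is closed under $(V,W)\mapsto i[V,W]$. All its elements are traceless. It contains $\mathbf J_1\cdot\mathbf J_2$ and the components of $\gamma_1\mathbf J_1+\gamma_2\mathbf J_2$. Commutators of these components give $\gamma_1^2\mathbf J_1+\gamma_2^2\mathbf J_2$. Since $\gamma_1\gamma_2(\gamma_1-\gamma_2)\neq0$, the components of $\mathbf J_1$ and of $\mathbf J_2$ belong to $\mathfrak g$ separately.

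Thus $\mathfrak g$ is invariant under independent rotations of the two spins. The nine products $J_{1\nu}\otimes J_{2\nu'}$, with $\nu,\nu'=x,y,z$, span an irreducible representation of these rotations that contains $\mathbf J_1\cdot\mathbf J_2$. Hence they all lie in $\mathfrak g$.

The identity

$$
[J_{1x}\otimes J_{2z}^k,\ J_{1y}\otimes J_{2z}]=i\,J_{1z}\otimes J_{2z}^{k+1},
$$

together with rotations of the first spin, gives $J_{1\nu}\otimes J_{2z}^k\in\mathfrak g$ for all $k\ge0$. The projector onto $|j_2,j_2\rangle$ is a polynomial in $J_{2z}$. Its rotations are the spin coherent-state projectors, which span all Hermitian operators [23]. So $J_{1\nu}\otimes W\in\mathfrak g$ for every Hermitian $W$.

Next,

$$
[J_{1z}^k\otimes W,\ J_{1z}\otimes W']=J_{1z}^{k+1}\otimes[W,W'] .
$$

The operators $i[W,W']$, with $W$ and $W'$ traceless and Hermitian, span the traceless Hermitian operators. By induction, $J_{1z}^k\otimes W\in\mathfrak g$ for all $k\ge1$ and all traceless Hermitian $W$.

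Because $j_1\ne0$, the projector onto $|j_1,j_1\rangle$ is a polynomial in $J_{1z}$ without constant term. Rotating it gives $V\otimes W\in\mathfrak g$ for every Hermitian $V$ and every traceless Hermitian $W$. The same argument holds with the spins exchanged. These two families span all traceless Hermitian operators, so $i\mathfrak g=\mathfrak{su}(N)$.

## References

[1] Einstein A, Podolsky B and Rosen N 1935 *Phys. Rev.* **47** 777

[2] Bell J S 1964 *Physics* **1** 195

[3] Clauser J F, Horne M A, Shimony A and Holt R A 1969 *Phys. Rev. Lett.* **23** 880

[4] Freedman S J and Clauser J F 1972 *Phys. Rev. Lett.* **28** 938; Aspect A, Dalibard J and Roger G 1982 *Phys. Rev. Lett.* **49** 1804

[5] Cirel'son B S 1980 *Lett. Math. Phys.* **4** 93

[6] Gisin N and Peres A 1992 *Phys. Lett. A* **162** 15

[7] Braunstein S L, Mann A and Revzen M 1992 *Phys. Rev. Lett.* **68** 3259; Popescu S and Rohrlich D 1992 *Phys. Lett. A* **169** 411

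[8] Werner R F 1989 *Phys. Rev. A* **40** 4277

[9] Horodecki R, Horodecki P and Horodecki M 1995 *Phys. Lett. A* **200** 340

[10] Bernal A, Casas J A and Moreno J M 2024 Maximal CHSH violation for qubit-qudit states, arXiv:2404.02092

[11] Caban P and Horodecki P 2026 Violation of Bell inequalities in $2\times3$ dimensional systems, arXiv:2605.09474

[12] López-Saldívar J A, Castaños O, Cordero S, López-Peña R and Nahmad-Achar E 2024 Dynamic violation of Bell's inequalities in the angular momentum representation, arXiv:2411.16875

[13] Verstraete F and Wolf M M 2002 *Phys. Rev. Lett.* **89** 170401

[14] Ganguly N, Mukherjee A, Roy A, Bhattacharya S S, Paul B and Mukherjee K 2016 Bell-CHSH violation under global unitary operations: necessary and sufficient conditions, arXiv:1611.05586

[15] Derkacz Ł and Jakóbczyk L 2005 CHSH violation and entropy–concurrence plane, arXiv:quant-ph/0506252; Batle J and Casas M 2011 Nonlocality and entanglement in qubit systems, arXiv:1102.4653

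[16] Tendick L, Kampermann H and Bruß D 2021 Quantifying necessary quantum resources for nonlocality, arXiv:2102.08722

[17] Landau L J 1987 *Phys. Lett. A* **120** 54

[18] Jordan C 1875 *Bull. Soc. Math. France* **3** 103; for its use in Bell tests see Masanes Ll 2006 *Phys. Rev. Lett.* **97** 050503

[19] Pironio S 2014 *J. Phys. A* **47** 424020

[20] Acín A, Durt T, Gisin N and Latorre J I 2002 *Phys. Rev. A* **65** 052325; Almeida M L, Pironio S, Barrett J, Tóth G and Acín A 2007 *Phys. Rev. Lett.* **99** 040403

[21] Albertini F and D'Alessandro D 2001 arXiv:quant-ph/0106115; Merkel S T, Jessen P S and Deutsch I H 2008 arXiv:0804.2920

[22] Jurdjevic V and Sussmann H J 1972 *J. Differential Equations* **12** 313

[23] Arecchi F T, Courtens E, Gilmore R and Thomas H 1972 *Phys. Rev. A* **6** 2211
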